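\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\eps}{\varepsilon}

\title[Extreme orders of Tate--Shafarevich groups]{Extreme orders of Tate--Shafarevich groups over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with complex multiplication by the ring of integers of $K$. We find infinitely many quadratic twists $E^\delta/K$ of rank zero whose Tate--Shafarevich group has order at least
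\[
\sqrt{\Nm\delta}\,\exp\Bigg(c\sqrt{\frac{\log \Nm\delta\,\log\log\log \Nm\delta}{\log\log \Nm\delta}}\Bigg),
\]
for any $c<\frac12$. Hence the explicit form of a bound conjectured by Lang over $\Q$ is false over $K$. The proof uses the recently announced zero-free half-plane for Dirichlet $L$-functions, but assumes neither GRH nor the Birch and Swinnerton-Dyer conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the largest possible order of the Tate--Shafarevich group of an elliptic curve of given height. Consider a curve $y^2=x^3+Ax+B$ with $A,B\in\mathbb{Z}$, of conductor $C$ and rank $r$, and put $H=\max(|A|^3,|B|^2)$. Lang \cite{Lang} conjectured that
\[
|\Sha|\cdot\mathrm{Reg}\ll H^{1/12}\,C^{\epsilon(C)}\,b^r(\log C)^r
\]
with a constant $b$ and a function $\epsilon(C)\to0$, and he proposed the explicit form $\epsilon(C)\ll(\log C\log_2C)^{-1/2}$. (We write $\log_2=\log\log$, $\log_3=\log\log\log$, and so on.) In rank zero the explicit form reads
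\begin{equation}\label{lang}
|\Sha|\ll H^{1/12}\exp\Bigg(O\bigg(\sqrt{\frac{\log C}{\log_2C}}\bigg)\Bigg).
\end{equation}
The first factor accounts for the period in the Birch and Swinnerton-Dyer formula, and the second is a prediction for the largest central $L$-value. Both keep their meaning over an imaginary quadratic field, once $|A|$, $|B|$ and $C$ are replaced by norms.

Soundararajan's resonance method \cite{Sound} produces central values of exactly the size allowed by (\ref{lang}). Hua and Huang \cite{HH} and Hua \cite{Hua} applied it to almost prime quadratic twists. For a curve with complex multiplication they obtain twists by $d\asymp X$ with $|\Sha|\ge\sqrt X\exp(c\sqrt{\log X/\log_2X})$, which is the largest order of magnitude we know of in the literature on twist families. For the Riemann zeta function, Bondarenko and Seip \cite{BS} went further and reached $\exp(c\,\cB(X))$, where
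\[
\cB(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}}.
\]
This size is now also known for Dirichlet $L$-functions \cite{BT}, and it has been studied for quadratic Dirichlet and Hecke characters, at first under GRH \cite{DM,DLiu,DWZZ}. For twists of an elliptic curve, Dong and Li \cite{DLi} obtained \emph{small} central values on this scale under GRH.

Our main theorem gives large values on the Bondarenko--Seip scale. Throughout, $E/\Q$ is an elliptic curve with complex multiplication by the ring of integers $\OK$ of an imaginary quadratic field $K$, and $E^\delta/K$ is its quadratic twist by $\delta\in\OK$.

\begin{thm}\label{main}
Let $c<\frac12$. For every sufficiently large $X$ there is a squarefree $\delta\in\OK$ with $X<\Nm\delta\le 8X$ such that $E^\delta(K)$ and $\Sha(E^\delta/K)$ are finite and
\[
L(E^\delta/K,1)\ge\exp\big(c\,\cB(X)\big),\qquad
|\Sha(E^\delta/K)|\ge\sqrt{\Nm\delta}\,\exp\big(c\,\cB(X)\big).
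\]
\end{thm}

These twists have $H\asymp(\Nm\delta)^6$ and $C\asymp(\Nm\delta)^2$. So (\ref{lang}) fails, whatever the implied constants, over each of the nine imaginary quadratic fields of class number one.

One input to Theorem \ref{main} is very recent. For $\frac12\le\theta<1$, let $\mathrm{Z}(\theta)$ be the statement that no $L$-function of a real Dirichlet character vanishes in $\Re s>\theta$. We use $\mathrm{Z}(7/8)$, which is contained in the main theorem of the preprint \cite{OpenAI}. Its use as a substitute for GRH with long resonators appears in work of Dong, Wang, Zhang and Zhao \cite{DWZZ}. Any fixed $\theta<1$ would give Theorem \ref{main} with $\frac12$ replaced by $\sqrt{2(1-\theta)}$, and the technical version below displays this dependence.

Let $\psi$ be the unitary Hecke character of $K$ with $L(s,\psi)=L(E/\Q,s+\frac12)$. For squarefree $\delta\equiv1\pmod 4$ let $\chi_\delta=(\frac{\delta}{\cdot})$ be the quadratic Hecke character attached to $K(\sqrt\delta)/K$; its conductor is $(\delta)$. For an odd rational prime $q$ put $q^*=(-1)^{(q-1)/2}q$. Finally let
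\[
\cP=\cP(D)=\{\varpi\in\OK:\ \varpi\equiv1\ (\mathrm{mod}\ c_0),\ \Nm\varpi\text{ is a prime in }(D^2,2D^2]\},
\]
where $c_0$ is a positive multiple of $4$, depending only on $K$, which is fixed in Section~\ref{tech}.

\begin{thm}\label{second}
Assume $\mathrm{Z}(\theta)$ and let $c<\sqrt{2(1-\theta)}$. As $D\to\infty$, all but $o(|\cP|)$ of the elements $\varpi\in\cP$ satisfy
\[
\max_{\substack{D<q\le2D\\ q\ \mathrm{prime}}}\big|L(1/2,\psi\chi_{\varpi q^*})\big|\ge\exp\big(c\,\cB(D)\big).
\]
\end{thm}

The two factors of the twist have separate roles. The resonator of \cite{BS} has few terms, but they are indexed by integers larger than any power of the conductor, so Poisson summation cannot evaluate the resulting twisted moments. The usual remedy is positivity of the Dirichlet coefficients, which fails here. We average over $q$ to isolate the diagonal terms. The remaining terms are individually small but too numerous, and we make them cancel by a large sieve in $\varpi$.

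We do not settle Lang's conjecture over $\Q$ itself. As explained in Section \ref{res}, the argument applied to rational twists saves nothing, even under GRH. It would be interesting to know whether a fixed curve over $\Q$ has rational twists with central values as large as those in Theorem \ref{main}.

\section{Technical preliminaries}\label{tech}

From now on $D$ is large, $\mathrm{Z}(\theta)$ is in force, and implied constants may depend on $E$, $\theta$ and $\eps$. The letters $p$ and $q$ denote rational primes, and sums over $q$ run over $(D,2D]$ unless otherwise indicated. For $\varpi\in\cP$ we write $\ell=\Nm\varpi$, so that $\ell\equiv1\pmod4$. Distinct elements of $\cP$ generate distinct ideals, and each $\ell$ occurs at most twice. The prime ideal theorem for ray classes gives $|\cP|\asymp D^2/\log D$.

Let $N_E$ be the conductor of $E/\Q$ and let $\chi_K$ be the quadratic Dirichlet character of $K$. Write
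\[
L(s,\psi)=\sum_{n\ge1}\frac{\lambda(n)}{n^s},\qquad
L(s,\psi\chi_\varpi)=\sum_{n\ge1}\frac{\lambda_\varpi(n)}{n^s},\qquad
L_\varpi(q)=L(1/2,\psi\chi_{\varpi q^*}).
\]
The numbers $\lambda(n)$ are real, both sequences are bounded by the divisor function $\tau(n)$, and $\psi((p))=\chi_K(p)$ for $p\nmid N_E$. For $p\nmid 2N_E\ell$ we have
\begin{equation}\label{restrict}
\chi_\varpi((p))=\leg{\ell}{p}.
\end{equation}
Indeed, if $(p)=\mathfrak p\bar{\mathfrak p}$ then the left side is $(\frac{\varpi}{\mathfrak p})(\frac{\bar\varpi}{\mathfrak p})$, and if $p$ is inert then $\varpi^{(p^2-1)/2}\equiv\ell^{(p-1)/2}\pmod p$. Since $\lambda(p)$ and $\lambda_\varpi(p)$ both vanish for inert $p$, it follows that
\begin{equation}\label{real}
\lambda_\varpi(p)=\pm\lambda(p)\qquad\text{if }p\nmid2N_E\text{ and }\leg{\ell}{p}=1.
\end{equation}

The first lemma is a formula for the central value. Its important feature is that the root number is a function of $\varpi$ times a function of $q$.

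\begin{lemma}\label{afe}
For each $\varpi\in\cP$ there is a number $\epsilon_\varpi$ of modulus one such that, for all primes $q\in(D,2D]$,
\[
L_\varpi(q)=\sum_{n\ge1}\frac{\lambda_\varpi(n)}{\sqrt n}\leg{n}{q}e^{-n/D^2}
+\epsilon_\varpi\sum_{n\ge1}\frac{\overline{\lambda_\varpi(n)}}{\sqrt n}\leg{-N_En}{q}\exp\Big(-\frac{4\pi^2nD^2}{N_E\ell q^2}\Big).
\]
\end{lemma}

\begin{proof}
The $\lambda_\varpi(n)$ are the normalized coefficients of a newform of weight $2$ and level $N_E\ell$ \cite[Theorem 4.8.2]{Miyake}. Its nebentypus is $(\frac{\ell}{\cdot})$ by (\ref{restrict}). Let $\epsilon_\varpi$ be its root number. As $\chi_{q^*}(\mathfrak n)=(\frac{\Nm\mathfrak n}{q})$, the function $L(s)=L(s,\psi\chi_{\varpi q^*})$ belongs to the twist of this newform by $(\frac{\cdot}{q})$. By \cite[Proposition 14.20]{IK}, the twist has level $C=N_E\ell q^2$ and root number
\[
\epsilon=\epsilon_\varpi\leg{\ell}{q}\leg{N_E\ell}{q}\leg{-1}{q}=\epsilon_\varpi\leg{-N_E}{q}.
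\]
Thus $\Gamma(1+s)L(\frac12+s)$ is entire and equals $\epsilon\,(C/4\pi^2)^{-s}\Gamma(1-s)\overline{L}(\frac12-s)$, where $\overline L$ has the conjugate coefficients. The first sum in the lemma is
\[
\frac1{2\pi i}\int_{(1)}\Gamma(1+s)L(\tfrac12+s)D^{2s}\,\frac{ds}s.
\]
We move the line to $\Re s=-1$ and collect the residue $L(\frac12)$. By the functional equation, the new integral is the negative of the second term in the lemma.
\end{proof}

The zero-free half-plane supplies orthogonality in $q$, even for very large moduli.

\begin{lemma}\label{orth}
For every nonzero integer $k$ and every $x\in[D,2D]$,
\[
\sum_{D<q\le x}\leg{k}{q}\log q=\mathbf 1_{k=\square}\sum_{D<q\le x}\log q+O\big(D^\theta\log^2(|k|D)\big).
\]
\end{lemma}

\begin{proof}
The primes dividing $k$ account for $O(\log|k|)$, which settles the case of a square. Otherwise $(\frac kq)=\chi(q)$ for $q\nmid 2k$, where $\chi$ is a primitive nonprincipal real character of conductor at most $4|k|$. By $\mathrm Z(\theta)$ and the functional equation, the nontrivial zeros of $L(s,\chi)$ satisfy $1-\theta\le\Re\rho\le\theta$. Hence $\sum_{|\Im\rho|\le D}|x^\rho/\rho|\ll D^\theta\log^2(|k|D)$. The claim follows from the explicit formula truncated at height $D$ \cite[Proposition 5.25]{IK}, since higher prime powers contribute $O(\sqrt D)$.
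\end{proof}

For the average over $\varpi$ we use Goldmakher and Louvel's extension of Heath-Brown's quadratic large sieve \cite{HB}. We apply the dual form of \cite[Theorem 1.1]{GL} to the family described in \cite[Section 2]{GL}. This gives a nonzero ideal $\mathfrak c$, depending only on $K$, such that if $c_0\in\mathfrak c$ then
\begin{equation}\label{GL}
\sum_{\varpi\in\cP}\Big|\sideset{}{^*}\sum_{\Nm\mathfrak b\le Y}z_{\mathfrak b}\,\chi_\varpi(\mathfrak b)\Big|^2\ll(DY)^\eps(D^2+Y)\sideset{}{^*}\sum_{\Nm\mathfrak b\le Y}|z_{\mathfrak b}|^2
\end{equation}
for all complex $z_{\mathfrak b}$. The star restricts to squarefree ideals coprime to $\mathfrak c$. We fix such a $c_0$ divisible by $4$.

\begin{lemma}\label{sieve}
If $2\le Y\le D^3$ and $|c_n|\le1$, then
\[
\frac1{|\cP|}\sum_{\varpi\in\cP}\Big|\sum_{n\le Y}\frac{c_n\lambda_\varpi(n)}{\sqrt n}\Big|\ll D^\eps\Big(1+\frac Y{D^2}\Big)^{1/2}.
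\]
The same holds with $\overline{\lambda_\varpi(n)}$ in place of $\lambda_\varpi(n)$.
\end{lemma}

\begin{proof}
The inner sum is $\sum_{\Nm\mathfrak n\le Y}c_{\Nm\mathfrak n}\psi(\mathfrak n)\chi_\varpi(\mathfrak n)(\Nm\mathfrak n)^{-1/2}$. Write $\mathfrak n=\mathfrak a\mathfrak b\mathfrak d^2$ with $\mathfrak a\mathfrak b$ squarefree, $\mathfrak a\mid\mathfrak c$ and $\mathfrak b$ coprime to $\mathfrak c$. Fix $\mathfrak a$ and $\mathfrak d$, and discard the factor $\chi_\varpi(\mathfrak a\mathfrak d^2)$, which has modulus at most one. What is left is a sum as in (\ref{GL}) with $\sum|z_{\mathfrak b}|^2\ll(\Nm\mathfrak d)^{-2}\log Y$. By Cauchy--Schwarz, its mean absolute value is $\ll D^\eps(1+Y/D^2)^{1/2}/\Nm\mathfrak d$. Summing over $\mathfrak a$ and $\mathfrak d$ costs a factor $O(\log Y)$. The last assertion follows by conjugation.
\end{proof}

It remains to evaluate the sums that will form the diagonal. For squarefree $u$ let
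\[
G_\varpi(u)=\sum_{j\ge1}\frac{\lambda_\varpi(uj^2)}{j\sqrt u}\,e^{-uj^2/D^2},\qquad
g_\varpi(u)=\prod_{p\mid u}\frac{\lambda_\varpi(p)\sqrt p}{p+1}.
\]

\begin{lemma}\label{diag}
For each $\varpi\in\cP$ there is a complex number $Z_\varpi$ with $|Z_\varpi|\gg1/\log D$ such that
\[
G_\varpi(u)=Z_\varpi\, g_\varpi(u)+O\big(u^{-1/3}D^{-1/20}\big)
\]
for every squarefree $u$ whose prime factors satisfy $p\nmid2N_E$ and $(\frac\ell p)=1$.
\end{lemma}

\begin{proof}
Let $(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}$ be the Euler factor of $L(s,\psi\chi_\varpi)$ at $p$, so that $|\alpha_p|,|\beta_p|\le1$. Separating even and odd powers gives
\[
\sum_{i\ge0}\lambda_\varpi(p^{2i})x^i=\frac{1+\alpha_p\beta_px}{(1-\alpha_p^2x)(1-\beta_p^2x)},\qquad
\sum_{i\ge0}\lambda_\varpi(p^{2i+1})x^i=\frac{\lambda_\varpi(p)}{(1-\alpha_p^2x)(1-\beta_p^2x)}.
\]
For $p\nmid2N_E\ell$ we have $\alpha_p\beta_p=(\frac\ell p)$. Moreover $\{\alpha_p^2,\beta_p^2\}=\{\psi^2(\mathfrak p),\psi^2(\bar{\mathfrak p})\}$ if $p$ splits, while $\alpha_p^2=\beta_p^2=-(\frac\ell p)$ if $p$ is inert. Comparing Euler factors, we find
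\[
Z(s):=\sum_{j\ge1}\frac{\lambda_\varpi(j^2)}{j^s}=\frac{L(s,\psi^2)L(s,\chi)}{\zeta(2s)}\,F(s),\qquad\chi=\chi_K\cdot\leg{\ell}{\cdot}.
\]
Here $F(s)$ is a product of $O(1)$ factors $(1-zp^{-s})^{\pm1}$ with $p\mid2N_E\ell$ and $|z|\le1$, so it is holomorphic and of modulus $\asymp1$ in $\Re s\ge\frac34$.

The fixed function $L(s,\psi^2)$ is entire, grows polynomially in vertical strips, and is nonzero at $s=1$. The real character $\chi$ is primitive of conductor $\asymp D^2$. It has no exceptional zero by $\mathrm Z(\theta)$, so $L(1,\chi)\gg1/\log D$ \cite[Theorem 11.4]{MV}. Therefore $Z_\varpi=Z(1)$ satisfies $|Z_\varpi|\gg1/\log D$. Burgess's bound \cite[Theorem 12.9]{IK} and convexity give $L(\frac34+it,\chi)\ll(1+|t|)D^{3/16+\eps}$.

Since $\alpha_p\beta_p=1$ for $p\mid u$, we have
\[
G_\varpi(u)=\frac1{2\pi i\sqrt u}\int_{(1)}\Gamma(s)\Big(\frac{D^2}u\Big)^sZ(1+2s)\prod_{p\mid u}\frac{\lambda_\varpi(p)}{1+p^{-1-2s}}\,ds.
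\]
Move the line to $\Re s=-\frac18$. The residue at $s=0$ is $Z_\varpi g_\varpi(u)$. On the new line the product over $p\mid u$ is $O(u^{1/24})$, so the remaining integral contributes $\ll u^{-3/8+1/24}D^{-1/4+3/16+\eps}\ll u^{-1/3}D^{-1/20}$.
\end{proof}

\section{The resonance method}\label{res}

We run the resonance method of \cite{Sound} in the variable $q$, separately for each $\varpi$. The signs of the resonator depend on $\varpi$, but its coefficients will have a majorant that does not. This is what allows the large sieve to be applied term by term.

\subsection{Setup}
Let $\cS$ be a set of primes in $(2N_E,\log^2D]$, and let $f(p)>0$ be given for $p\in\cS$. For these primes put
\[
r_\varpi(p)=\begin{cases}\lambda_\varpi(p)f(p)&\text{if }(\frac\ell p)=1,\\ 0&\text{otherwise.}\end{cases}
\]
Extend $f$ and $r_\varpi$ multiplicatively to squarefree products of primes in $\cS$, and let $\cM$ be a set of such products. By (\ref{real}), $r_\varpi(m)$ is real and $|r_\varpi(m)|\le\tau(m)f(m)$. Define
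\[
R_\varpi(q)=\sum_{m\in\cM}r_\varpi(m)\leg{m}{q},\qquad \Lambda=\sum_{m\in\cM}\tau(m)f(m).
\]
With $\Theta=\sum_q\log q\asymp D$, set
\[
V_\varpi=\frac1\Theta\sum_qL_\varpi(q)R_\varpi(q)^2\log q,\qquad W_\varpi=\frac1\Theta\sum_qR_\varpi(q)^2\log q.
\]
The weights are nonnegative, so
\begin{equation}\label{ratio}
|V_\varpi|\le W_\varpi\max_q|L_\varpi(q)|.
\end{equation}

Every $m\in\cM$ has $\log m\ll\log^2D$. Expanding the square and using Lemma \ref{orth}, we get
\begin{equation}\label{W}
W_\varpi\le\Pi_\varpi+O(\Lambda^2D^{\theta-1+\eps}),\qquad\text{where }\ \Pi_\varpi=\prod_{p\in\cS}\big(1+r_\varpi(p)^2\big).
\end{equation}
For squarefree $m_1,m_2$ write $\langle m_1,m_2\rangle=m_1m_2/(m_1,m_2)^2$. The diagonal part of $V_\varpi$ is
\[
V_\varpi^0=\sum_{m_1,m_2\in\cM}r_\varpi(m_1)r_\varpi(m_2)\,G_\varpi(\langle m_1,m_2\rangle).
\]
The sums in Lemma \ref{afe} have length $D^2$, so estimating the other terms one at a time would lose a factor $D$ compared with the error in (\ref{W}). On average over $\varpi$ there is no such loss.

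\begin{prop}\label{offdiag}
We have
\[
\frac1{|\cP|}\sum_{\varpi\in\cP}|V_\varpi-V_\varpi^0|\ll\Lambda^2D^{\theta-1+\eps}.
\]
\end{prop}

\begin{proof}
For $m_1,m_2\in\cM$ let $k=m_1m_2$, $u=\langle m_1,m_2\rangle$ and
\[
T_\varpi(k)=\frac1\Theta\sum_qL_\varpi(q)\leg{k}{q}\log q-G_\varpi(u).
\]
Then
\[
|V_\varpi-V^0_\varpi|\le\sum_{m_1,m_2\in\cM}\tau(m_1)f(m_1)\,\tau(m_2)f(m_2)\,|T_\varpi(m_1m_2)|.
\]
The coefficients on the right do not depend on $\varpi$. It is therefore enough to show, uniformly in $k$, that the mean of $|T_\varpi(k)|$ over $\cP$ is $O(D^{\theta-1+3\eps})$.

Insert Lemma \ref{afe}. Because of the exponential weights, we may restrict both of its sums to $n\le Y=D^{2+\eps}$, and the sum $G_\varpi(u)$ to $uj^2\le Y$, at a cost of $O(1/D)$. The integer $nk$ is a square exactly when $n=uj^2$. So the contribution of the first sum, minus $G_\varpi(u)$, becomes $\sum_{n\le Y}c_n\lambda_\varpi(n)/\sqrt n$ with
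\[
c_n=e^{-n/D^2}\bigg(\frac1\Theta\sum_q\leg{nk}{q}\log q-\mathbf 1_{nk=\square}\bigg).
\]
These numbers are independent of $\varpi$, and $c_n\ll D^{\theta-1}\log^4D$ by Lemma \ref{orth}. Lemma \ref{sieve} now gives the required bound for this part.

In the second sum we separate $\ell$ from $n$ and $q$ by Mellin inversion. With $\sigma=1/\log D$, its contribution is
\[
\frac{\epsilon_\varpi}{2\pi i}\int_{(\sigma)}\Gamma(s)\Big(\frac{N_E\ell}{4\pi^2D^2}\Big)^s\sum_{n\le Y}\frac{c_n(s)\overline{\lambda_\varpi(n)}}{\sqrt n}\,ds,
\]
where
\[
c_n(s)=\frac{n^{-s}}\Theta\sum_qq^{2s}\leg{-N_Enk}{q}\log q .
\]
Again $c_n(s)$ is independent of $\varpi$. The integer $-N_Enk$ is negative, hence not a square, so Lemma \ref{orth} and partial summation give $c_n(s)\ll(1+|s|)D^{\theta-1}\log^4D$. We take absolute values inside the integral and apply Lemma \ref{sieve} for each $s$. Since $\int_{(\sigma)}(1+|s|)|\Gamma(s)|\,|ds|\ll\log D$, this part satisfies the required bound as well.
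\end{proof}

This proof shows where the field $K$ is needed. There are about $Q$ twists by elements of $\OK$ of norm $\asymp Q$, and after the further twist by $q^*$ the sums in Lemma \ref{afe} have length $D\sqrt Q$. For $Q\ge D^2$ the large sieve is then lossless. If we used rational twists of size $Q$ instead, the length would be $DQ$, and the large sieve would lose a factor $D^{1/2}$. That is all that Lemma \ref{orth} can save, even with $\theta=\frac12$.

\subsection{Parameters}
Fix $0<a<\sqrt2$ and $0<\eta<1-\theta$; implied constants may now depend on these too. Put
\[
M=D^{1-\theta-\eta},\qquad y=\log M\log_2M,\qquad t_p=\log(p/y).
\]
Up to the constant $a$ and the endpoints of the range, we take the weights of Bondarenko and Seip \cite{BS}:
\[
\cS=\Big\{p:\ \log_3M<t_p\le\frac{\log_2M}{\log_3M}\Big\},\qquad
f(p)=a\sqrt{\frac{y}{\log_3M}}\cdot\frac1{t_p\sqrt p}.
\]
Let $\cM$ consist of the squarefree products $m$ of primes in $\cS$ for which
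\[
f(m)^2\ge1/M.
\]
Uniformly for $p\in\cS$ we have $p=(\log M)^{1+o(1)}$, so the setup above applies, and
\begin{equation}\label{wp}
w_p:=\log\frac1{f(p)^2}=t_p+2\log t_p+\log_4M-2\log a=(1+o(1))\,t_p.
\end{equation}
In particular $f(p)=o(1)$. All terms $o(1)$ below are uniform in $\varpi$. This subsection is devoted to the following estimates.

\begin{prop}\label{resonator}
We have $\Lambda^2\le M^{1+o(1)}$. Moreover, all but $o(|\cP|)$ of the elements $\varpi\in\cP$ satisfy
\[
|V^0_\varpi|\ge\Pi_\varpi\exp\big((a+o(1))\cB(M)\big).
\]
\end{prop}

We prepare for the proof with three lemmas. The first evaluates two sums over $\cS$.

\begin{lemma}\label{primes}
We have
\[
\sum_{p\in\cS}\frac1{pt_p}\sim\sum_{p\in\cS}\frac{\lambda(p)^2}{pt_p}\sim\frac{\log_3M}{\log_2M}.
\]
\end{lemma}

\begin{proof}
For $p\nmid N_E$, the number $\lambda(p)^2$ equals $2+\psi^2(\mathfrak p)+\psi^2(\bar{\mathfrak p})$ if $p$ splits and $0$ if $p$ is inert. Hecke's prime number theorem gives $\sum_{p\le x}\lambda(p)^2\sim x/\log x$. Consequently $\sum_{x<p\le ex}1/p$ and $\sum_{x<p\le ex}\lambda(p)^2/p$ are both asymptotic to $1/\log x$. Split $\cS$ into blocks $i<t_p\le i+1$. Each full block contributes $(1+o(1))/(i\log_2M)$ to either sum, and the two incomplete blocks are negligible. The sum of $1/i$ over the range is asymptotic to $\log_3M$.
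\end{proof}

The resonator is supported on the primes of $\cS$ that split in $\Q(\sqrt\ell)$. These primes are too small for a zero-free region to control their splitting, so we average over $\ell$. An average over discriminants serves the same purpose for class group $L$-functions in \cite{CV}.

\begin{lemma}\label{split}
All but $o(|\cP|)$ of the elements $\varpi\in\cP$ satisfy
\begin{equation}\label{balanced}
\sum_{\substack{p\in\cS\\ (\frac\ell p)=1}}\frac{\lambda(p)^2}{pt_p}=\Big(\frac12+o(1)\Big)\frac{\log_3M}{\log_2M}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_p=\lambda(p)^2/(pt_p)$, so that $0\le b_p\le4/p$. For distinct $p,p'\in\cS$, every partial sum of the character $(\frac{\cdot}{pp'})$ is at most $pp'$ in modulus. Enlarging the set of primes $\ell$ to all integers up to $2D^2$, we obtain
\[
\sum_{\varpi\in\cP}\Big(\sum_{p\in\cS}b_p\leg{\ell}{p}\Big)^2\le2\sum_{n\le2D^2}\Big(\sum_{p\in\cS}b_p\leg{n}{p}\Big)^2\ll D^2\sum_{p>y}\frac1{p^2}+|\cS|^2.
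\]
The right side is $\ll D^2/(y\log y)\ll|\cP|/(\log_2M)^2$. Hence $|\sum_pb_p(\frac\ell p)|\le\sqrt{\log_3M}/\log_2M$ apart from $O(|\cP|/\log_3M)$ values of $\varpi$. The sum in (\ref{balanced}) is $\frac12\sum_pb_p(1+(\frac\ell p))$, and Lemma \ref{primes} finishes the proof.
\end{proof}

The third lemma bounds the main term from below.

\begin{lemma}\label{gain}
If $\varpi$ satisfies (\ref{balanced}), then
\[
\sum_{m_1,m_2\in\cM}r_\varpi(m_1)r_\varpi(m_2)\,g_\varpi(\langle m_1,m_2\rangle)\ge\Pi_\varpi\exp\big((a+o(1))\cB(M)\big).
\]
\end{lemma}

\begin{proof}
Write $r=r_\varpi$ and $h(p)=r(p)g_\varpi(p)$. By (\ref{real}), $h(p)$ equals $\lambda(p)^2f(p)\sqrt p/(p+1)$ if $(\frac\ell p)=1$, and it vanishes otherwise. The term indexed by $(m_1,m_2)$ is
\begin{equation}\label{term}
\prod_{p\mid(m_1,m_2)}r(p)^2\prod_{p\mid\langle m_1,m_2\rangle}h(p)\ \ge0.
\end{equation}
From (\ref{wp}) and (\ref{balanced}) we get
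\begin{align}
\sum_{p\in\cS}h(p)&=\Big(\frac a2+o(1)\Big)\sqrt{\frac y{\log_3M}}\cdot\frac{\log_3M}{\log_2M}=\Big(\frac a2+o(1)\Big)\cB(M),\label{sumh}\\
\sum_{p\in\cS}r(p)^2w_p&=\Big(\frac{a^2}2+o(1)\Big)\frac y{\log_3M}\cdot\frac{\log_3M}{\log_2M}=\Big(\frac{a^2}2+o(1)\Big)\log M.\label{entropy}
\end{align}
Both $r(p)$ and $h(p)$ are $o(1)$. By (\ref{sumh}), the sum of (\ref{term}) over all pairs of squarefree products of primes in $\cS$ is therefore
\begin{equation}\label{full}
\prod_{p\in\cS}\big(1+r(p)^2+2h(p)\big)=\Pi_\varpi\exp\big((a+o(1))\cB(M)\big).
\end{equation}

It remains to see that pairs from $\cM$ carry almost all of (\ref{full}). Choose a pair $(m_1,m_2)$ at random, with probability proportional to (\ref{term}). The events $p\mid m_1$ are independent, and each has probability at most $r(p)^2+h(p)$. Let $U=\sum_{p\mid m_1}w_p$, so that $m_1\in\cM$ exactly when $U\le\log M$. Since $0<w_p\le\log_2M$, the estimates (\ref{sumh}) and (\ref{entropy}) give
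\[
\mathbb E\,U\le\Big(\frac{a^2}2+o(1)\Big)\log M,\qquad \operatorname{Var}U\le\log_2M\cdot\mathbb E\,U=o(\log^2M).
\]
As $a^2<2$, Chebyshev's inequality shows that $m_1\in\cM$ with probability $1-o(1)$. The same is true of $m_2$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resonator}]
For $m\in\cM$ we have $f(m)\le\sqrt Mf(m)^2$, and so
\[
\Lambda\le\sqrt M\prod_{p\in\cS}\big(1+2f(p)^2\big).
\]
Since $t_p>\log_3M$, Lemma \ref{primes} gives
\[
\sum_{p\in\cS}f(p)^2\le\frac{a^2y}{(\log_3M)^2}\sum_{p\in\cS}\frac1{pt_p}\ll\frac{\log M}{\log_3M}.
\]
This proves the first assertion.

Now let $\varpi$ satisfy (\ref{balanced}), which by Lemma \ref{split} excludes $o(|\cP|)$ elements. Lemma \ref{diag} applies to $u=\langle m_1,m_2\rangle$ whenever $r_\varpi(m_1)r_\varpi(m_2)\ne0$. Its error terms contribute to $V_\varpi^0$ at most a constant times
\[
D^{-1/20}\prod_{p\in\cS}\Big(1+r_\varpi(p)^2+\frac{2|r_\varpi(p)|}{p^{1/3}}\Big)\le D^{-1/20}\,\Pi_\varpi\exp\Big(2\sum_{p\in\cS}p^{-1/3}\Big).
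\]
The last sum is at most $(\log M)^{2/3+o(1)}$, so this contribution is $o(\Pi_\varpi)$. The main terms add up to $Z_\varpi$ times the sum in Lemma \ref{gain}. Since $|Z_\varpi|\gg1/\log D=\exp(-o(\cB(M)))$, the second assertion follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{proofs}

The parameter $M$ was chosen so that the error in Proposition \ref{offdiag} is a negative power of $D$. Theorem \ref{second} is obtained by combining the two propositions.

\begin{proof}[Proof of Theorem \ref{second}]
Choose $a$ and $\eta$ as in Section \ref{res} with $a\sqrt{1-\theta-\eta}>c$. By Proposition \ref{resonator}, we have $\Lambda^2D^{\theta-1+\eps}\ll D^{-\eta/2}$ when $\eps$ is small enough. Since $\Pi_\varpi\ge1$, it follows from (\ref{W}) that $W_\varpi\le2\Pi_\varpi$ for all $\varpi$. Proposition \ref{offdiag} and Markov's inequality show that $|V_\varpi-V_\varpi^0|\le1$ apart from $O(|\cP|D^{-\eta/2})$ values of $\varpi$.

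Remove these values and the exceptions in Proposition \ref{resonator}. For the remaining $\varpi$, inequality (\ref{ratio}) gives
\[
\max_q|L_\varpi(q)|\ge\frac{|V_\varpi^0|-1}{2\Pi_\varpi}\ge\exp\big((a+o(1))\cB(M)\big).
\]
Finally $\cB(M)\sim\sqrt{1-\theta-\eta}\,\cB(D)$, and the theorem follows.
\end{proof}

To pass to Tate--Shafarevich groups we use a theorem of Burungale and Flach, which completes work of Rubin \cite{Rubin}; see \cite[Corollary 1]{BF} and the remarks after it. It states that if $E'/K$ has complex multiplication by $\OK$ and $L(E'/K,1)\ne0$, then $E'(K)$ and $\Sha(E'/K)$ are finite and
\begin{equation}\label{bsd}
\frac{L(E'/K,1)}{\Omega(E')}=\frac{|\Sha(E'/K)|}{|E'(K)|^2}\prod_vc_v(E').
\end{equation}
Here the $c_v(E')$ are the Tamagawa numbers. Up to a constant depending only on $K$, the period $\Omega(E')$ is the covolume of the period lattice of a N\'eron differential.

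\begin{proof}[Proof of Theorem \ref{main}]
Fix $c<c'<\frac12$ and put $D=X^{1/4}$. By \cite{OpenAI} we may apply Theorem \ref{second} with $\theta=\frac78$, for which $\sqrt{2(1-\theta)}=\frac12$. This gives $\varpi\in\cP$ and a prime $q\in(D,2D]$ with $|L_\varpi(q)|\ge\exp(c'\cB(D))$. The element $\delta=\varpi q^*$ is squarefree, has at most three prime factors, and has norm $\ell q^2\in(X,8X]$. By Deuring's theorem \cite[Theorem II.10.5]{Silverman} and the relation $\cB(X)\sim2\cB(D)$,
\begin{equation}\label{largeL}
L(E^\delta/K,1)=|L(1/2,\psi\chi_\delta)|^2\ge\exp\big((c'+o(1))\cB(X)\big).
\end{equation}
In particular (\ref{bsd}) applies to $E^\delta$.

Fix an integral model $y^2=x^3+Ax+B$ of $E$, with discriminant $\Delta$. Then $E^\delta$ has the model $y^2=x^3+A\delta^2x+B\delta^3$, with discriminant $\Delta\delta^6$. Twisting multiplies the period lattice of $dx/2y$ by $\delta^{-1/2}$, and hence its covolume by $|\delta|^{-1}=(\Nm\delta)^{-1/2}$. As $K$ has class number one, there is a N\'eron differential $\gamma\,dx/2y$ with $\gamma\in\OK$ and $\gamma^{12}\mid\Delta\delta^6$. For large $X$ the squarefree element $\delta$ is coprime to $\Delta$, so $\gamma^{12}\mid\Delta$. Therefore $\Omega(E^\delta)\asymp(\Nm\delta)^{-1/2}$.

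The curve $E^\delta$ has potentially good reduction everywhere, so every Tamagawa number is at most $4$. It has $O(1)$ bad places, so their product is bounded. Now (\ref{bsd}) gives
\[
|\Sha(E^\delta/K)|\gg\sqrt{\Nm\delta}\;L(E^\delta/K,1).
\]
Since $c'>c$, both inequalities of the theorem follow from (\ref{largeL}) when $X$ is large.
\end{proof}

\end{document}
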